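\documentclass{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\la{\lambda}

\begin{document}

\title[Lorenz renormalization fixed points of monotone type]{Existence and
non-existence of Lorenz renormalization fixed points of monotone type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Lorenz renormalization of type $(01^m,10^n)$ has an analytic
fixed point for every critical order $1<\rho\le\min(m,n)+1$. For $\rho\le2$
this covers all monotone types. The bound is sharp: if $\rho>n+1$ and $m$ is
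large, there is no fixed point, even of class $C^2$. This disproves the Lorenz
Renormalization Conjecture for every $\rho>2$. We also show that, contrary to
an earlier claim, the type $(01,100)$ has no fixed point when $\rho$ is large.
\end{abstract}
\maketitle

\section{Introduction}

The geometric models \cite{GuW} of the Lorenz equations \cite{Lor} are flows
with a saddle whose return map to a cross-section contracts an invariant
foliation. Collapsing the leaves gives an interval map with two increasing
branches and one jump. Near the jump the branches behave like $|x|^\rho$. The
order $\rho$ is a ratio of eigenvalues of the saddle, so every real value is of
interest. We are concerned with $\rho>1$.

\begin{definition}
A $C^k$-Lorenz map of order $\rho$ on $I=[-r,1]$, $r>0$, is a pair of
increasing maps $f:[-r,0]\to I$ and $g:[0,1]\to I$ with $f(0)=1$, $g(0)=-r$ and
$$f(x)=\phi(|x|^\rho),\qquad g(x)=\psi(x^\rho),$$
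where $\phi$ and $\psi$ are $C^k$-diffeomorphisms onto their images.
\end{definition}

A renormalization of $(f,g)$ is a rescaled first return map which is again a
Lorenz map. Its type is the pair of itineraries of the two returning branches.
The types $(01^m,10^n)$, $m,n\ge1$, are called \emph{monotone}, and we
abbreviate them to $(m,n)$. Exponents on maps other than $\rho$ and $1/\rho$
will denote iterates.

\begin{definition}\label{def:fix}
A Lorenz map is a \emph{fixed point of type $(m,n)$} if, for some
$\la\in(0,1)$, the intervals $g^j(f([-\la r,0]))$, $0\le j<m$, lie to the right
of $\la I$, the intervals $f^j(g([0,\la]))$, $0\le j<n$, lie to the left of
$\la I$, and
\begin{equation}\label{fix}
f(x)=\la^{-1}g^m(f(\la x)),\qquad g(x)=\la^{-1}f^n(g(\la x)).
\end{equation}
\end{definition}

Some authors define Lorenz maps on a larger interval; their fixed points become
ours when restricted to the interval between the critical values. Conjugation
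by $x\mapsto -x/r$ exchanges the types $(m,n)$ and $(n,m)$.

The combinatorial theory of Lorenz renormalization is due to Martens and de Melo
\cite{MM}. Fixed points of the symmetric types $(n,n)$ are obtained from
unimodal ones (see \cite{Win2}), which exist for all $\rho>1$
\cite{Eps1,Eps2,Mar}. Winckler \cite{Win1} found the first non-unimodal fixed
point, of type $(1,2)$ with $\rho=2$, by a computer assisted proof. Gaidashev
and Winckler \cite{GW} stated that this type has an analytic fixed point for
every $\rho>1$. Later, fixed points were constructed in three further ranges:
\begin{itemize}
\item[--] $\lfloor\rho\rfloor\le n\le\lfloor2\rho-1\rfloor$ and $m$ sufficiently
large (Martens and Winckler \cite{MW1});
\item[--] $\rho$ sufficiently large and both return times roughly between $\rho$
and $2\rho$ (Gaidashev \cite{Gai});
\item[--] $m/n$ fixed and $n$ sufficiently large (Martens and Winckler
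\cite{MW2}).
\end{itemize}
The main obstacle to a general result is that \emph{a priori} bounds can fail:
under repeated renormalization $r$ may accumulate at $0$ and $\infty$
\cite{MW2}. When real bounds do hold, complex bounds follow \cite{GG}.
Winckler's Lorenz Renormalization Conjecture \cite{Win2} proposes three
scenarios for the infinitely renormalizable $C^2$ maps of a given stationary
type and a given order $\rho>1$. Each scenario includes a fixed point.

In this paper we determine, for each $n$, the orders for which all the types
$(m,n)$, $m\ge n$, have a fixed point.

\begin{mainthm}
Let $\rho>1$ and $m,n\ge1$.
\begin{itemize}
\item[i)] If $\rho\le\min(m,n)+1$, there is a $C^\omega$-Lorenz map of order
$\rho$ which is a fixed point of type $(m,n)$. In particular, for $1<\rho\le2$
every monotone type has an analytic fixed point.
\item[ii)] If $\rho>n+1$, there is $m_0(\rho,n)$ such that for $m\ge m_0$ no
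$C^2$-Lorenz map of order $\rho$ is a fixed point of type $(m,n)$ or $(n,m)$.
\item[iii)] If $\rho\ge1000$ and $m\ge2$, no $C^2$-Lorenz map of order $\rho$
is a fixed point of type $(m,1)$ or $(1,m)$.
\end{itemize}
\end{mainthm}

Part i) replaces the three ranges above by one explicit inequality. It concerns
existence only, whereas \cite{Win1,MW1,Gai,MW2} also treat periodic points or
unstable directions. The standard families of any order $\rho>1$ realize all
combinatorics \cite{MM}, so infinitely renormalizable maps of type $(m,n)$
always exist. Hence Part ii) disproves the Lorenz Renormalization Conjecture for
every $\rho>2$. The numerical evidence reported in \cite{Win2} is for $\rho=2$,
where Part i) confirms the existence of the monotone fixed points.

Part iii) with $m=2$ shows that the Main Theorem of \cite{GW} is false for large
$\rho$. The argument given there breaks down in Step 1 of the proof of
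Proposition 6.1 (in the numbering and notation of the arXiv version). That step
concludes that $\tilde Z''/\tilde Z'$ is negative just to the left of $1/\la$.
However, $\tilde Z(x)=a-b(1/\la-x)^{1/\rho}+\dots$ with $b>0$, so
$\tilde Z''/\tilde Z'\to+\infty$ as $x\uparrow1/\la$. Part i) establishes the
statement of \cite{GW} for $\rho\le2$. We do not decide the type $(1,2)$ for
$2<\rho<1000$, and we use no result of \cite{GW}.

The existence proof follows Epstein \cite{Eps1,Eps2} in applying the
Schauder--Tikhonov theorem to inverse branches in the Herglotz class. From
\cite{GW} we take the form of the equations, and the idea of letting the two
equations have different multipliers which are then matched by adjusting $r$.
We replace the nonlinearity bounds of \cite{GW} by a M\"obius cut-off, which
makes the operator well defined on a convex set, and by a bound on $r$ which is
needed only at fixed points of this operator. That bound is related to the
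flipping of the critical point observed in \cite{MW2}.

The threshold $\rho=n+1$ has the following origin. If $F$ is the normalized
inverse of $f$, then $(F^n)'(\la)=\la^{\rho-1}$. We will see that $F'$ is at
most of order $r+\la$ and, for large $m$, at least $\la^{1+o(1)}$. For
$\rho-1\le n$ the first bound keeps $r$ away from zero. For $\rho-1>n$ the
second gives a contradiction.

\section{Equations for the inverse branches}\label{sec:eq}

Throughout the paper $\tau=\la^{-\rho}$. Let $(f,g)$ be a $C^2$ fixed point of
type $(m,n)$. Set
\begin{equation}\label{FG}
G=g^{-1},\qquad F(y)=-r^{-1}f^{-1}(-ry),\qquad V=G^\rho,\qquad U=F^\rho.
\end{equation}
Then $V$ and $U$ are increasing $C^2$-diffeomorphisms with $V(-r)=U(-1/r)=0$.
Evaluating \eqref{fix} at $0$ gives $G^m(\la)=F^n(\la)=1$. Thus $G^m$ maps
$[-r,\la]$ into $[0,1]$, and $F^n$ maps $[-1/r,\la]$ into $[0,1]$. Put
\begin{equation}\label{PsiPhi}
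\Psi(x)=-rF^n(-\la x/r),\qquad \Phi(y)=-r^{-1}G^m(-\la ry).
\end{equation}
These maps fix $-r$ and $-1/r$ respectively. Inverting \eqref{fix}, we obtain
\begin{equation}\label{UV}
V=\tau\,V\circ\Psi,\qquad U=\tau\,U\circ\Phi.
\end{equation}

The map $\Psi$ is a $C^2$-diffeomorphism of $[-r,1/\la)$ into $[-r,0)$. So
\eqref{UV} extends $V$ to a $C^2$-diffeomorphism on $[-r,1/\la)$, on which
$G<G(0)/\la<1/\la$. Likewise $U$ extends to $[-1/r,1/\la)$, with $F<1/\la$.
Finally, the inequalities $g(\la)<-\la r$ and $f(-\la r)>\la$ from Definition
\ref{def:fix} read
\begin{equation}\label{return}
G(-\la r)>\la,\qquad F(-\la/r)>\la.
\end{equation}
All these relations are symmetric under
$(m,r,V,G,\Psi)\leftrightarrow(n,1/r,U,F,\Phi)$.

\section{Preliminaries}

\subsection{Cross-ratio bounds}
For a $C^2$ function $h$ on an interval, with $h'\ne0$, write
$$N_h=\frac{h''}{h'},\qquad E_h(x)=\left|\frac{xh'(x)}{h(x)}\right|,\qquad
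D_h([x,y])=\log\frac{h'(x)h'(y)(y-x)^2}{(h(y)-h(x))^2}.$$
The quantity $D_h$ is a standard cross-ratio distortion (cf.\ \cite{MS}). We have
$$E_{h\circ k}=(E_h\circ k)\,E_k,\qquad D_{h\circ k}(T)=D_h(k(T))+D_k(T).$$
Let $\cK(J)$ be the set of such $h$, increasing or decreasing, with
$D_h(T)\ge0$ for all compact intervals $T\subset J$. This property is preserved
by composition. M\"obius maps have $D_h=0$. For $h(x)=x^{1/\rho}$ and $x,s>0$,
\begin{equation}\label{root}
D_h([x,xe^{2s}])=2\log\frac{\sinh s}{\rho\sinh(s/\rho)}>0.
\end{equation}
The next lemma collects the usual Koebe and Schwarz inequalities.

\begin{lemma}\label{koebe}
Let $h\in\cK((a,b))$. For $x\ne y$ in $(a,b)$,
\begin{equation}\label{K1}
-\frac1{x-a}\le\frac1{y-x}-\frac{h'(x)}{h(y)-h(x)}\le\frac1{b-x},
\end{equation}
\begin{equation}\label{K2}
-\frac2{x-a}\le N_h(x)\le\frac2{b-x}.
\end{equation}
If $h$ is increasing and $h<b'$, the upper bound in \eqref{K1} may be lowered
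by $h'(x)/(b'-h(x))$. If, moreover, $h>a'$, then
\begin{equation}\label{K3}
h'(x)\left(\frac1{h(x)-a'}+\frac1{b'-h(x)}\right)\le\frac1{x-a}+\frac1{b-x}.
\end{equation}
\end{lemma}

\begin{proof}
As a function of $y$, the middle term of \eqref{K1} has non-negative
derivative, because $D_h\ge0$. It extends continuously to $y=x$ with value
$N_h(x)/2$. The quotient $h'(x)/(h(y)-h(x))$ has the sign of $y-x$. Letting
$y\to a$ and $y\to b$ gives \eqref{K1}, \eqref{K2} and the improved upper
bound. Letting $y\to a$ in the latter gives \eqref{K3}.
\end{proof}

For $\la\in(0,1)$ and $s>0$ set
$$J_s=(-s/\la^2,\,1/\la).$$
If $W\in\cK(J_s)$ is increasing and $W(-s)=0$, then \eqref{K1} with $y=-s$ gives
\begin{equation}\label{logder}
\frac{s(1-\la^2)}{(x+s)(\la^2x+s)}\le\frac{W'(x)}{W(x)}
\le\frac1{x+s}+\frac\la{1-\la x},\qquad -s<x<1/\la.
\end{equation}
In particular,
\begin{equation}\label{mono}
W(x)\,\frac{1-\la x}{x+s}\quad\text{is non-increasing on }(-s,1/\la).
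\end{equation}

\subsection{Herglotz functions}
For an open interval $J$, let $\Omega(J)$ be the set of functions holomorphic on
$(\mathbb C\setminus\mathbb R)\cup J$, real on $J$, and with non-negative
imaginary part in the upper half-plane. By the Nevanlinna representation, such
a function satisfies
$$\frac{h(y)-h(x)}{y-x}=\alpha+\int_{\mathbb R\setminus J}
\frac{d\sigma(t)}{(t-x)(t-y)},\qquad \alpha\ge0,\ \sigma\ge0.$$
So a non-constant $h\in\Omega(J)$ has $h'>0$ on $J$, and lies in $\cK(J)$ by
the Cauchy--Schwarz inequality. Compositions of Herglotz functions are Herglotz,
and so are $-h(-x)$ and, if $h>0$ on $J$, $h^{1/\rho}$. The set
$$\cP=\{h\in\Omega((-1,1)):\ h(0)=0,\ h\le1\text{ on }(-1,1)\}$$
is convex. It is compact under locally uniform convergence by Montel's theorem,
since its elements omit $[1,\infty)$. By Vitali's theorem, convergence in $\cP$
is equivalent to pointwise convergence on $(-1,1)$.

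\section{Statement of results}

\begin{definition}
A \emph{$(\la,r,m)$-branch} is an increasing $V\in\cK(J_r)$ with $V(-r)=0$ such
that $G=V^{1/\rho}$, defined on $[-r,1/\la)$, satisfies
$$G<1/\la,\qquad G(0)>\la,\qquad G^m(\la)=1.$$
We write $x_i=G^i(\la)$, so that $\la=x_0<x_1<\dots<x_m=1$. The
\emph{multiplier} of $V$ is
$$\mu_V=\la\,(G^m)'(\la)=\prod_{i=0}^{m-1}E_G(x_i).$$
A \emph{solution of type $(m,n)$} is a quadruple $(\la,r,U,V)$ such that $V$ is
a $(\la,r,m)$-branch, $U=F^\rho$ is a $(\la,1/r,n)$-branch, and the equations
\eqref{UV} hold on $J_r$ and $J_{1/r}$.
\end{definition}

For any two such branches, \eqref{PsiPhi} defines $\Psi$ on $J_r$ and $\Phi$ on
$J_{1/r}$, and $\Psi'(-r)=\mu_U$, $\Phi'(-1/r)=\mu_V$. Differentiating
\eqref{UV} at $-r$ and $-1/r$, we see that a solution satisfies
\begin{equation}\label{mult}
\mu_U=\mu_V=\la^\rho.
\end{equation}

The Main Theorem follows from the next four theorems and the symmetry between
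$(m,n)$ and $(n,m)$.

\begin{thmA}
Every solution of type $(m,n)$ defines, through \eqref{FG}, a $C^2$ fixed point
of type $(m,n)$, which is analytic if $U$ and $V$ are. Conversely, every $C^2$
fixed point of type $(m,n)$ arises in this way.
\end{thmA}

\begin{thmB}
If $1<\rho\le\min(m,n)+1$, there is a solution of type $(m,n)$ with
$V\in\Omega(J_r)$ and $U\in\Omega(J_{1/r})$.
\end{thmB}

\begin{thmC}
If $\rho>n+1$, solutions of type $(m,n)$ exist for only finitely many $m$.
\end{thmC}

\begin{thmD}
If $\rho\ge1000$ and $m\ge2$, there is no solution of type $(m,1)$.
\end{thmD}

Theorem A is proved in Section \ref{sec:A}. Section \ref{sec:bounds} contains
the estimates used for the other three theorems, which are proved in Sections
\ref{sec:B}, \ref{sec:C} and \ref{sec:D}.

\section{Solutions and fixed points}\label{sec:A}

\begin{proof}[Proof of Theorem A]
\textit{Step 1). A solution defines a fixed point.}
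Define $f$ on $[-r,0]$ and $g$ on $[0,1]$ by \eqref{FG}. Then
$g([0,1])=[-r,x_{m-1}]$ and $g(x)=V^{-1}(x^\rho)$, and similarly for $f$. So
$(f,g)$ is a Lorenz map, as smooth as $U$ and $V$. We have $G(x)>x$ on
$[-r,\la]$ and on each $(x_i,x_{i+1}]$. Hence $g(x)<x$, and by symmetry
$f(x)>x$.

For $x'\in I$, the points $f^{-j}(\la x')=-rF^j(-\la x'/r)$, $1\le j\le n$, lie
in $[-r,0)$, and the last one is $\Psi(x')$. Taking $x'=g(x)$ in
$\la G(x')=G(\Psi(x'))$ gives $g(\la x)=f^{-n}(\la g(x))$. This is the second
equation in \eqref{fix}, and it shows that $f^j(g([0,\la]))\subset[-r,0)$ for
$j<n$. The symmetric statements hold for the first equation.

Suppose that $x=g(\la)\ge-\la r$. Then
$$g(f(x))\ge g^m(f(x))=\la f(x/\la)>x=g(\la),$$
so $f(x)>\la$. This contradicts $f(x)\le f^n(x)=\la g(1)<\la$. Thus
$g(\la)<-\la r$, and by symmetry $f(-\la r)>\la$. A point of $f^j(g([0,\la]))$,
$j<n$, is mapped by $f$ to a point which is at most $\la$, and therefore lies
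to the left of $-\la r$. Together with the symmetric statement, this verifies
Definition \ref{def:fix}. In particular, every solution satisfies
\eqref{return}.

\medskip\noindent
\textit{Step 2). The sign of the cross-ratio distortion.}
Now let $(f,g)$ be a $C^2$ fixed point, with $U$ and $V$ extended as in Section
\ref{sec:eq}. Put $u(x)=U(-x/r)$. Both $V$ and $u$ are $C^2$-diffeomorphisms on
$I$, we have $f^{-1}=-ru^{1/\rho}$ and $g^{-1}=V^{1/\rho}$, and
$$V(x)=\tau V(f^{-n}(\la x)),\qquad u(x)=\tau u(g^{-m}(\la x)).$$
By the chain rule and \eqref{root}, for every interval $T\subset I$,
\begin{equation}\label{cocycle}
D_V(T)=D_V(f^{-n}(\la T))+\sum_{j=0}^{n-1}D_u(f^{-j}(\la T))+\Delta(T),
\end{equation}
where $\Delta(T)>0$ is the contribution of the roots. For each $\delta>0$,
$\Delta$ has a positive lower bound on the intervals of length at least
$\delta$.

For $h\in\{u,V\}$ and an interval $T\subset I$, let $\nu_h(T)\ge0$ be the
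supremum of $-\sum D_h(T_i)$ over finite, possibly empty, families of
subintervals of $T$ with disjoint interiors. Since $\log|h'|$ is $C^1$, we have
$D_h(T)=o(|T|)$ uniformly as $|T|\to0$. In particular $\nu_h$ is finite. From
\eqref{cocycle} and its analogue for $u$,
\begin{align*}
\nu_V(I)&\le\nu_V(f^{-n}(\la I))+\sum_{j=0}^{n-1}\nu_u(f^{-j}(\la I)),\\
\nu_u(I)&\le\nu_u(g^{-m}(\la I))+\sum_{j=0}^{m-1}\nu_V(g^{-j}(\la I)).
\end{align*}
If $\nu_V(I)>0$, the first inequality is strict. Indeed, as $D_V(T)=o(|T|)$,
there is $\delta>0$ such that every family with $-\sum D_V(T_i)>\nu_V(I)/2$
contains an interval of length at least $\delta$, and on that interval $\Delta$
is bounded below. Similarly, the second inequality is strict if $\nu_u(I)>0$.

By \eqref{return}, the intervals
$f^{-n}(\la I),\dots,\la I,\dots,g^{-m}(\la I)$ are disjoint and lie in $I$.
So the two right hand sides add up to at most $\nu_V(I)+\nu_u(I)$. Neither
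inequality can then be strict. Hence $\nu_V(I)=\nu_u(I)=0$, that is,
$u,V\in\cK(I)$.

\medskip\noindent
\textit{Step 3). Extension to $J_r$.}
Formula \eqref{cocycle} remains valid for $T\subset[-r,1/\la)$, and all
intervals on its right hand side lie in $I$. So $V\in\cK([-r,1/\la))$, and
likewise $U\in\cK([-1/r,1/\la))$. Thus $F\in\cK((-1/r,1/\la))$, with values in
$(0,1/\la)$. It follows that $\Psi$ is defined on $J_r$, belongs to $\cK(J_r)$,
and takes values in $(-r/\la,0)$, which is compactly contained in $J_r$.

By \eqref{K3}, $\Psi$ uniformly contracts the hyperbolic metric of $J_r$. Hence
$\Psi^k\to-r$ and $(\Psi^k)'\to0$ exponentially fast, locally uniformly. We
have $\Psi'(-r)=1/\tau$ by \eqref{UV}, and
$N_{\Psi^k}=\sum_{j<k}(N_\Psi\circ\Psi^j)(\Psi^j)'$ converges locally uniformly.
Therefore $V'(-r)\tau^k(\Psi^k+r)$ converges locally in $C^2$ to an element of
$\cK(J_r)$ which satisfies \eqref{UV}. The limit equals $V$ on $[-r,1/\la)$,
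because $V=\tau^kV\circ\Psi^k$ there. The same argument applies to $U$. The
remaining properties of a solution were checked in Section \ref{sec:eq}.
\end{proof}

\section{Bounds on the scaling parameters}\label{sec:bounds}

Let $\la_+\in(0,1)$ be the root of $\la^\rho(1+\la)=1$, and set
$$\theta(\la)=\frac{1-\la^\rho}{\rho(1-\la)}.$$
This is the mean of $t^{\rho-1}$ over $[\la,1]$, so it is increasing and less
than $1$.

\begin{lemma}\label{upper}
A $(\la,r,m)$-branch satisfies, for $0<x<1/\la$,
\begin{equation}\label{EG}
\frac{xr(1-\la^2)}{\rho(x+r)(\la^2x+r)}\le E_G(x)
\le\frac{1-(\la G(x))^\rho}{\rho(1-\la x)}\,\min\{1,\,x(\la+1/r)\},
\end{equation}
and
\begin{equation}\label{mu}
\mu_V\le\frac{\theta(\la)^m}{1+\la}\,\min\{1,\,\la(\la+1/r)^m\}.
\end{equation}
In particular, $\mu_V\ge\la^\rho$ implies $\la<\la_+$.
\end{lemma}

\begin{proof}
The lower bound is \eqref{logder}. Since $V<\tau$, the improved form of
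\eqref{K1} gives
$$\frac{V'(x)}{V(x)}\cdot\frac1{1-V(x)/\tau}\le\frac1{x+r}+\frac{\la}{1-\la x}
=\frac{1+\la r}{(x+r)(1-\la x)}.$$
Moreover $x(1+\la r)/(x+r)\le\min\{1,x(\la+1/r)\}$, which proves \eqref{EG}.
For $i<m$ we have $1-(\la x_{i+1})^\rho\le\rho\,\theta(\la)(1-\la x_{i+1})$.
Multiply the bounds \eqref{EG} at $x_0,\dots,x_{m-1}$. The factors
$(1-\la x_{i+1})/(1-\la x_i)$ telescope to $1/(1+\la)$, and
$x_0\cdots x_{m-1}\le\la$.
\end{proof}

The hypothesis on $\rho$ enters the existence proof only through the following
lemma.

\begin{lemma}\label{flip}
There is $\kappa\in(0,1)$, depending only on $\rho$, with the following
property. Let $\rho\le n+1$ and $r\le1$. If a $(\la,r,m)$-branch $V$ and a
$(\la,1/r,n)$-branch $U$ satisfy $\mu_V\le\la^\rho\le\mu_U$, then
$$r\ge\kappa\la\qquad\text{and}\qquad\la\ge\kappa^m.$$
\end{lemma}

\begin{proof}
Lemma \ref{upper}, applied to $U$, gives $\la<\la_+$ and
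$$\la^n\le\la^{\rho-1}\le\mu_U/\la\le\theta(\la_+)^n(\la+r)^n.$$
Hence $r\ge\kappa_1\la$, where $\kappa_1=1/\theta(\la_+)-1>0$. For $i<m$ we have
$G(x_i)\ge V(x_i)$, and $V(x_{m-1})=1$. So \eqref{mono} gives
$$\frac{G(x_i)}{x_i+r}\ge\frac{V(x_i)}{x_i+r}
\ge\frac{1-\la x_{m-1}}{x_{m-1}+r}\ge\frac{1-\la_+}2.$$
By the lower bound in \eqref{EG},
$$G'(x_i)\ge\frac{1-\la_+}{2}\cdot\frac{1-\la_+^2}{\rho(1+1/\kappa_1)}
\equiv\kappa_2.$$
Therefore $\la^{\rho-1}\ge\mu_V/\la\ge\kappa_2^m$. Take
$\kappa=\min\{\kappa_1,\kappa_2^{1/(\rho-1)}\}$.
\end{proof}

For the non-existence results we need another form of \eqref{UV}. Given a
solution, put
$$u(x)=U(-x/r),\qquad v(y)=V(-ry),\qquad A=v\circ F^{n-1},\qquad
B=u\circ G^{m-1}.$$
These functions are decreasing. We have $u,v\in\cK((0,\la^{-2}))$,
$A\in\cK((-1/r,1/\la))$ and $B\in\cK((-r,1/\la))$, and
$u(1)=v(1)=A(F(\la))=B(x_1)=0$. For $0\le x<1/\la$,
\begin{equation}\label{AB}
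\begin{aligned}
V(x)&=\tau A(F(-\la x/r)),&\qquad F(-\la x/r)&=u(\la x)^{1/\rho},\\
U(x)&=\tau B(G(-\la rx)),&\qquad G(-\la rx)&=v(\la x)^{1/\rho}.
\end{aligned}
\end{equation}

\begin{lemma}\label{ident}
A solution satisfies, for $0<x<1/\la$ and $0<t<1$,
\begin{gather}
\rho^2E_G(x)=E_A(F(-\la x/r))E_u(\la x),\quad
\rho^2E_F(x)=E_B(G(-\la rx))E_v(\la x),\label{chain}\\
E_A(F(0))\,E_B(G(0))=\rho^2/\la^2,\label{prod}\\
\frac{t(1-\la^2)}{(1-t)(1-\la^2t)}\le E_h(t)\le\frac1{1-t},
\qquad h\in\{u,v\},\label{Euv}\\
E_B(tx_1)\ge\frac{t(1-\la)}{(1-t)(1-\la t)}.\label{EB}
\end{gather}
\end{lemma}

\begin{proof}
The identities \eqref{chain} are the chain rule applied to \eqref{AB}. Multiply
them and let $x\to0$. Since $E_u(\la x)/E_F(x)\to\rho\la/r$ and
$E_v(\la x)/E_G(x)\to\rho\la r$, we get \eqref{prod}. The last two estimates
are \eqref{K1} with $y$ equal to the zero of the function; in \eqref{EB} we
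also use $x_1\le1$.
\end{proof}

\section{Existence of a renormalization fixed point}\label{sec:B}

\begin{proof}[Proof of Theorem B]
Fix $0<r_-<\kappa^{\max(m,n)+1}$. We consider parameters $\la\in(0,\la_+]$ and
$r\in[r_-,1/r_-]$.

\medskip\noindent
\textit{Step 1). The cut-off.}
Let $M_{\la,s}$ be the increasing M\"obius map of $J_s$ onto $(-1,1)$ which
sends $-s$ to $0$. Given non-constant $h_1,h_2\in\cP$, put
$$W=h_1\circ M_{\la,r}\in\Omega(J_r),\qquad
Z=h_2\circ M_{\la,1/r}\in\Omega(J_{1/r}).$$
On $(-r,1/\la)$ we have $0<W<1$. Define there
$$\hat W=\frac{(1+d)W}{W(0)+dW},\qquad
d=\max\left\{0,\frac{1-\tau W(0)}{\tau-1}\right\}.$$
Then $\hat W\in\Omega((-r,1/\la))$, $\hat W(0)=1$ and
$0<\hat W<(1+d)/(W(0)+d)\le\tau$.

For $c\in[\la,1]$, the function $c\hat W^{1/\rho}$ maps $(-r,1/\la)$ into
$(0,1/\la)$. The value of its $m$-th iterate at $\la$ is continuous and strictly
increasing in $c$. This value is less than $1$ for $c=\la$ and greater than $1$
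for $c=1$. So there is a unique $c\in(\la,1)$ such that $G=c\hat W^{1/\rho}$
satisfies $G^m(\la)=1$, and $c$ depends continuously on $(\la,r,h_1)$.

Construct $F$, with $F^n(\la)=1$, from $Z$ in the same way, and define $\Psi$
and $\Phi$ by \eqref{PsiPhi}. Then $\Psi\in\Omega(J_r)$ fixes $-r$ and maps
$J_r$ into $(-r/\la,0)$, and similarly for $\Phi$. Set
$$\tilde W=\frac{W\circ\Psi}{W(0)},\qquad\tilde Z=\frac{Z\circ\Phi}{Z(0)},\qquad
\tilde h_1=\tilde W\circ M_{\la,r}^{-1},\qquad
\tilde h_2=\tilde Z\circ M_{\la,1/r}^{-1}.$$
Both $\tilde h_1$ and $\tilde h_2$ belong to $\cP$ and depend continuously on
$(\la,r,h_1,h_2)$.

\medskip\noindent
\textit{Step 2). A lower bound.}
We claim that
\begin{equation}\label{lower}
\tilde W(0)\ge\beta\la,\qquad\tilde Z(0)\ge\beta\la,
\end{equation}
where $\beta>0$, like the constants $C$ in this step, depends only on
$\rho,m,n,r_-$.

On $[0,1]$, \eqref{logder} and \eqref{mono} give $W'/W\ge1/C$ and
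$1\le\hat W\le W/W(0)\le C$. Also $d\le1/(\la_+^{-\rho}-1)$. Hence
$$\frac{G'}{G}=\frac1\rho\cdot\frac{W'/W}{1+dW/W(0)}\ge\frac1C
\quad\text{on }[0,1].$$
Since $G(1)>1$, we also have $G(0)>\hat W(1)^{-1/\rho}\ge1/C$. Thus $G'\ge1/C$
on $[0,1]$, and
$$1-G^m(0)=G^m(\la)-G^m(0)\ge\la/C.$$
By \eqref{mono}, applied to $Z$,
$$\tilde Z(0)=\frac{Z(-G^m(0)/r)}{Z(0)}\ge\frac{1-G^m(0)}{1+1/r}.$$
This and the symmetric estimate prove \eqref{lower}.

\medskip\noindent
\textit{Step 3). The operator.}
Choose $\la_-\in(0,\la_+)$ with $\la_-^{\rho-1}<\beta$. For
$\la\in[\la_-,\la_+]$ and $s\in[r_-,1/r_-]$, the points $M_{\la,s}(0)$ stay in
a compact subset of $(0,1)$. By \eqref{K1}, $h(x)\le h'(0)x/(1-x)$ for $h\in\cP$
and $0<x<1$. So \eqref{lower} gives $\tilde h_i'(0)\ge\epsilon$, with
$\epsilon\in(0,1)$ independent of $h_1,h_2$ and of $\la,r$ in these ranges. The
set
$$\cS=[\la_-,\la_+]\times[r_-,1/r_-]\times\{h\in\cP:h'(0)\ge\epsilon\}^2$$
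is non-empty, compact and convex. Define
$\cT(\la,r,h_1,h_2)=(\tilde\la,\tilde r,\tilde h_1,\tilde h_2)$, where
$\tilde\la$ and $\tilde r$ are the points of $[\la_-,\la_+]$ and $[r_-,1/r_-]$
nearest to
$$\min\{\tilde W(0),\tilde Z(0)\}^{1/\rho}\qquad\text{and}\qquad
r\,\tilde Z(0)/\tilde W(0),$$
respectively. Then $\cT$ maps $\cS$ continuously into itself. By the
Schauder--Tikhonov theorem it has a fixed point.

\medskip\noindent
\textit{Step 4). No cut-off is active at a fixed point.}
At a fixed point, $\tilde W=W$ and $\tilde Z=Z$. If $\la=\la_-$, then
\eqref{lower} gives $\tilde\la>\la_-$, which is impossible. So $\la>\la_-$, and
therefore
$$\la^\rho\le\min\{W(0),Z(0)\}.$$
This means that $d=0$ for both $W$ and $Z$. Thus $G^\rho$ and $F^\rho$ are
restrictions of constant multiples $V$ and $U$ of $W$ and $Z$. These are a
$(\la,r,m)$-branch and a $(\la,1/r,n)$-branch, and
\begin{equation}\label{almost}
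W(0)\,V=V\circ\Psi,\qquad Z(0)\,U=U\circ\Phi.
\end{equation}
Differentiating at $-r$ and $-1/r$ gives $W(0)=\mu_U$ and $Z(0)=\mu_V$. By
Lemma \ref{upper}, $\la<\la_+$. Hence $\la^\rho=\min\{\mu_U,\mu_V\}$.

Suppose that $\mu_V<\mu_U$. Then $\tilde r=r$ forces $r=r_-$. As
$\mu_V=\la^\rho<\mu_U$, Lemma \ref{flip} gives $r\ge\kappa^{m+1}>r_-$, a
contradiction. The case $\mu_U<\mu_V$ is excluded symmetrically, using
$\rho\le m+1$. So $W(0)=Z(0)=\la^\rho$, and \eqref{almost} is \eqref{UV}.
\end{proof}

\section{Non-existence for a long return time}\label{sec:C}

The proof uses the map $H$ which takes $G(\la^2x)$ to $G(x)$. Its unimodal
counterpart is a familiar tool in the study of large critical orders
\cite{EW,LS}.

\begin{proof}[Proof of Theorem C]
Fix $n$ and $\rho>n+1$, and suppose that solutions exist along a sequence
$m\to\infty$. All estimates below are for large $m$ in this sequence, and
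constants $C$ depend only on $\rho$ and $n$. By \eqref{mult} and Lemma
\ref{upper}, $\la^\rho\le\theta(\la_+)^m$. So
$$\ell\equiv\log(1/\la)\to\infty.$$

\noindent
\textit{Step 1). An upper bound on $F'(0)$.}
If $r\ge1$, Lemma \ref{flip} with the two branches exchanged gives
$\la\ge\kappa^n$. Hence $r<1$. Then $F$ and $A$ belong to $\cK((-1,2))$, so
$|N_F|\le2$ and $|N_A|\le2$ on $[0,1]$ by \eqref{K2}. Since
$(F^n)'(\la)=\la^{\rho-1}$, we get
\begin{equation}\label{Fup}
F'(0)\le C\la^{(\rho-1)/n}.
\end{equation}
By \eqref{mono}, $U(0)\ge U(1)/4>1/4$, so $1/4<F(0)<1$. By \eqref{logder},
$F'(0)/F(0)\ge r(1-\la^2)/\rho$. As $(\rho-1)/n>1$, it follows that $r\le\la$.

We will contradict \eqref{Fup} by showing that $F'(0)\ge\la^{1+o(1)}$.

\medskip\noindent
\textit{Step 2). A point where $G$ is not too flat.}
Put $z_j=G^j(0)$ and $I_j=[z_j,x_j]\subset(\la,1]$ for $1\le j\le m$. Since
$\rho>2$, \eqref{EG} gives
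\begin{equation}\label{half}
E_G\le1/2\ \text{ on }(0,1],\qquad
E_G\ge1/C\ \text{ on }[r,r/\la^2]\cap(0,1].
\end{equation}
So $G$ contracts logarithmic lengths in $(0,1]$ by a factor of at least $2$. In
particular, $\log(1/z_m)\le2^{1-m}\ell=o(\ell)$.

The numbers $E_G(x_i)\le1$, $0\le i<m$, have product $\la^\rho$. Hence there is
an index $i\in[m/2,m-1]$ with $E_G(x_i)\ge\la^{3\rho/m}$. Put $x_*=x_i$ and
$t=F(-\la x_*/r)$. By \eqref{K2}, $x^2V'(x)$ is increasing for $x>0$, so
$V(2x_*)-V(x_*)\ge x_*V'(x_*)/2$. Together with \eqref{AB}, this gives
$$1+\frac\rho2E_G(x_*)\le\frac{V(2x_*)}{V(x_*)}\le\frac{A(0)}{A(t)}.$$
The function $A$ has bounded distortion on $[0,1]$ and vanishes at
$F(\la)\in(1/4,1]$. So the last quotient is at most $1+Ct$ if $t\le1/8$.
Therefore, in all cases,
\begin{equation}\label{t}
\log(1/t)=o(\ell).
\end{equation}

\noindent
\textit{Step 3). Nearly concave maps.}
For an increasing $h$ on an interval $T$, let $P(h,T)=\int_T\max(N_h,0)$ be the
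positive variation of $\log h'$. It is subadditive under composition. Every
iterate of $G$ belongs to $\cK((0,2))$, so \eqref{K2} gives
\begin{equation}\label{PG}
P(G^k,(0,1])\le2,\qquad k\ge0.
\end{equation}
Since $u(\la x)=\tau u(G^m(\la^2x))$, \eqref{AB} gives, for $0\le x\le x_*$,
$$G(x)=Y(G^m(\la^2x)),\qquad
Y(\zeta)=\Big(\tau A\big((\tau u(\zeta))^{1/\rho}\big)\Big)^{1/\rho}.$$
We consider $Y$ on $T_Y=G^m([0,\la^2x_*])\subset[z_m,1)$. Up to a constant,
$\log Y'$ is a sum of four terms, one for each map in the composition.
\begin{itemize}
\item[--] The term of $u$ has total variation at most $2\log(1/z_m)=o(\ell)$,
because $|N_u(\zeta)|\le2/\zeta$ on $(0,1]$ by \eqref{K2}.
\item[--] The inner root takes values in $[t,F(0)]$. Its term has total
variation $(\rho-1)\log(F(0)/t)=o(\ell)$, by \eqref{t}.
\item[--] The term of $A$ has total variation at most $2$.
\item[--] The term of the outer root is decreasing in $\zeta$.
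\end{itemize}
Let $H=Y\circ G^{m-1}$ on $T_H=G([0,\la^2x_*])$. Then $H(G(\la^2x))=G(x)$ for
$0\le x\le x_*$, and by the above and \eqref{PG},
\begin{equation}\label{PH}
P(Y,T_Y)=o(\ell),\qquad P(H,T_H)=o(\ell).
\end{equation}

\noindent
\textit{Step 4). A self-improving estimate.}
Put $w_j(x)=x\,(G^{m-j})'(x)$ for $x\in I_j$. We claim that for all fixed
integers $p\ge0$ and $j\ge1$,
\begin{equation}\label{claim}
\log\frac{w_j(x')}{w_j(x)}\le2^{-p}\log\frac{x'}x+o(\ell)
\qquad\text{uniformly for }x\le x'\text{ in }I_j.
\end{equation}
For $p=0$ this follows from \eqref{PG}. Assume it for some $p$ and all $j$, and
fix $j$. For large $m$ we have $I_j\subset(\la,x_*]$. Since $r\le\la$ and
$x'/x<1/\la$, we may cut $[x,x']$ into at most two pieces and assume that
$$\la^{2k}[x,x']\subset[r,r/\la^2]\qquad\text{for some }k\ge0.$$
The integer $k$ need not be bounded. Write $\xi(y)=G(\la^{2k}y)$ for
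$y\in[x,x']$. By \eqref{half},
\begin{equation}\label{xi}
\log\frac{\xi(x')}{\xi(x)}\le\frac12\log\frac{x'}x,\qquad
\frac1C\le E_G(\la^{2k}y)\le1.
\end{equation}

If $k=0$, then $\xi(y)\in I_{j+1}$ and $w_j(y)=w_{j+1}(\xi(y))E_G(y)$. So
\eqref{claim} for $p+1$ follows from \eqref{xi} and the induction hypothesis.

If $k\ge1$, then $\xi(y)\in I_1$ and
$$G^{m-j}(y)=Q(G^{m-1}(\xi(y))),\qquad Q=G^{m-j-1}\circ H^{k-1}\circ Y.$$
Differentiation gives
$$w_j(y)=Q'\big(G^{m-1}(\xi(y))\big)\,w_1(\xi(y))\,E_G(\la^{2k}y).$$
The $k-1$ copies of $H$ act on the intervals $G(\la^{2i}[x,x'])$, $1\le i<k$,
which are \emph{disjoint} subintervals of $T_H$. So the increment of $\log Q'$
between $y=x$ and $y=x'$ is at most $2+P(H,T_H)+P(Y,T_Y)$. By \eqref{PH} this
is $o(\ell)$, uniformly in $k$. Again \eqref{xi} and the induction hypothesis
give \eqref{claim} for $p+1$.

\medskip\noindent
\textit{Step 5). A lower bound on $F'(0)$.}
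The logarithmic length of $I_1$ is less than $\ell$, and $p$ in \eqref{claim} is
arbitrary. Hence $w_1\le e^{o(\ell)}w_1(z_1)$ on $I_1$, and
$$1-z_m=\int_{I_1}w_1(x)\,\frac{dx}x\le e^{o(\ell)}w_1(z_1).$$
Take the logarithmic derivative of $U(y)=\tau u(G^m(-\la ry))$ at $y=0$. By
\eqref{logder} and \eqref{Euv},
$$\rho\,\frac{F'(0)}{F(0)}
=\la\cdot\frac{rG'(0)}{G(0)}\cdot w_1(z_1)\cdot\frac{|u'(z_m)|}{u(z_m)}
\ge\la\cdot\frac{(1-\la^2)^2}{\rho}\cdot\frac{w_1(z_1)}{1-z_m}.$$
Since $F(0)>1/4$, we obtain $F'(0)\ge\la^{1+o(1)}$. This contradicts
\eqref{Fup}, because $(\rho-1)/n>1$ and $\la\to0$.
\end{proof}

\section{Non-existence for a large critical order}\label{sec:D}

\begin{proof}[Proof of Theorem D]
Suppose that there is a solution with $n=1$, $m\ge2$ and $\rho\ge1000$. Then
$A=v$. Write $\la=e^{-L/\rho}$. By \eqref{mult},
\begin{equation}\label{both}
e^{-L}=E_F(\la)=\prod_{i=0}^{m-1}E_G(x_i).
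\end{equation}
We will use the elementary inequalities $kL\la^{k/2}\le\rho(1-\la^k)\le kL$.

\medskip\noindent
\textit{Step 1). We have $1.2<L<5.55$.}
By \eqref{return}, $G(-\la^2r)/x_1>G(-\la r)>\la$. The right hand side of
\eqref{EB} increases with $t$. So \eqref{chain}, \eqref{EB} and \eqref{Euv} give
$$e^{-L}=\frac{E_B(G(-\la^2r))\,E_v(\la^2)}{\rho^2}
\ge\frac1{\rho^2}\cdot\frac{\la}{1-\la^2}\cdot\frac{\la^2}{1-\la^4}
\ge\frac{\la^3}{8L^2}.$$
Hence $e^{0.997L}\le8L^2$. At $L=5.55$ the left side exceeds $252$ and the right
side is less than $247$, and their ratio increases for $L\ge3$. Thus $L<5.55$,
and $\la>0.99$.

By \eqref{mu}, applied to $U$, we have
$e^{-L}\le(1-e^{-L})/(\rho(1-\la^2))$. Therefore
$(e^L-1)/L\ge2\la>1.98$. As $(e^{1.2}-1)/1.2<1.94$, we get $L>1.2$.

\medskip\noindent
\textit{Step 2). An upper bound on $E_G$.}
Let $x\in[\la,1]$, and put
$$y=F(-\la x/r),\qquad\eta=F(0),\qquad t=G(0)/x_1.$$
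By \eqref{return}, $\la<y<\eta<1$. By \eqref{K2},
$y^2|v'(y)|\le\eta^2|v'(\eta)|$. By \eqref{AB},
$$\frac{v(y)}{v(\eta)}=\frac{V(x)}{V(0)}\ge\frac{V(\la)}{V(0)}=t^{-\rho}.$$
Hence $E_v(y)\le\la^{-1}t^\rho E_v(\eta)$. Bounding $E_v(\eta)$ by \eqref{prod}
and \eqref{EB}, we obtain
$$E_v(y)\le\frac{\rho^2}{\la^3}\,t^{\rho-1}
\left((1-t)+\frac\la{1-\la}(1-t)^2\right).$$
We have $\la/(1-\la)\le\rho/L$. Since $1-t\le\log(1/t)$, we also have
$$t^{\rho-1}(1-t)\le\frac1{e(\rho-1)},\qquad
t^{\rho-1}(1-t)^2\le\frac4{e^2(\rho-1)^2}.$$
Now \eqref{chain} and \eqref{Euv} give
\begin{equation}\label{EGup}
E_G(x)\le\frac1{\la^3}\left(\frac\rho{\rho-1}\right)^2
\frac{q(L)}{\rho(1-\la x)},\qquad q(L)=\frac1e+\frac4{e^2L}.
\end{equation}

\noindent
\textit{Step 3). The contradiction.}
By \eqref{EG} and Step 1), every factor of the product in \eqref{both} is at
most $1/(\rho(1-\la))\le1/(L\la)<1$. Since $m\ge2$, it follows that
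$e^{-L}\le E_G(\la)E_G(x_1)$. Apply \eqref{EGup} to both factors, using
$\rho(1-\la^2)\ge2L\la$ and $\rho(1-\la x_1)\ge L\la$. After taking square
roots,
$$\chi(L)\equiv\frac{\sqrt2\,L\,e^{-L/2}}{q(L)}
\le\frac1{\la^4}\left(\frac\rho{\rho-1}\right)^2
\le e^{0.0222}\left(\frac{1000}{999}\right)^2<1.03.$$
On the other hand, $(\log\chi)''=-2/L^2+1/(L+4/e)^2<0$. So the minimum of $\chi$
on $[1.2,5.55]$ is attained at an endpoint, and
$$\chi(1.2)>\frac{0.93}{0.82}>1.13,\qquad
\chi(5.55)>\frac{0.489}{0.466}>1.04.$$
This contradicts Step 1).
\end{proof}

\begin{thebibliography}{99}

\bibitem{EW} J.-P. Eckmann and P. Wittwer, {\it Computer methods and Borel
summability applied to Feigenbaum's equation}, Lecture Notes in Physics
{\bf 227}, Springer, 1985.

\bibitem{Eps1} H. Epstein, {\it New proofs of the existence of the Feigenbaum
functions}, Commun. Math. Phys. {\bf 106} (1986), 395--426.

\bibitem{Eps2} H. Epstein, {\it Fixed points of composition operators II},
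Nonlinearity {\bf 2} (1989), 305--310.

\bibitem{Gai} D. Gaidashev, {\it Renormalization for Lorenz maps of monotone
combinatorial types}, Ergodic Theory Dynam. Systems {\bf 39} (2019);
arXiv:1204.2504.

\bibitem{GG} D. Gaidashev and I. Gorbovickis, {\it Complex a priori bounds for
Lorenz maps}, arXiv:2002.05807.

\bibitem{GW} D. Gaidashev and B. Winckler, {\it Existence of a Lorenz
renormalization fixed point of an arbitrary critical order}, Nonlinearity
{\bf 25} (2012); arXiv:1107.4507.

\bibitem{GuW} J. Guckenheimer and R. F. Williams, {\it Structural stability of
Lorenz attractors}, Publ. Math. IHES {\bf 50} (1979), 59--72.

\bibitem{LS} G. Levin and G. \'Swi\c{a}tek, {\it Dynamics and universality of
unimodal mappings with infinite criticality}, Commun. Math. Phys. {\bf 258}
(2005); arXiv:math/0306033.

\bibitem{Lor} E. N. Lorenz, {\it Deterministic nonperiodic flow}, J. Atmos.
Sci. {\bf 20} (1963), 130--141.

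\bibitem{Mar} M. Martens, {\it The periodic points of renormalization}, Ann. of
Math. {\bf 147} (1998), 543--584.

\bibitem{MM} M. Martens and W. de Melo, {\it Universal models for Lorenz maps},
Ergodic Theory Dynam. Systems {\bf 21} (2001), 833--860.

\bibitem{MW1} M. Martens and B. Winckler, {\it On the hyperbolicity of Lorenz
renormalization}, Commun. Math. Phys. {\bf 325} (2014); arXiv:1205.0829.

\bibitem{MW2} M. Martens and B. Winckler, {\it Instability of renormalization},
arXiv:1609.04473.

\bibitem{MS} W. de Melo and S. van Strien, {\it One-dimensional dynamics},
Springer, 1993.

\bibitem{Win1} B. Winckler, {\it A renormalization fixed point for Lorenz maps},
Nonlinearity {\bf 23} (2010); arXiv:0908.0723.

\bibitem{Win2} B. Winckler, {\it The Lorenz Renormalization Conjecture},
arXiv:1805.01226.

\end{thebibliography}
\end{document}
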